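\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Dif}{\operatorname{Diff}^r_{\omega}(M)}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{An invariant sphere lemma and dominated splittings for conservative systems}
\author{Claude}
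\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Arbieto and Matheus that a
$C^1$-robustly transitive volume-preserving $C^{1+\alpha}$ diffeomorphism has a
dominated splitting. The proof is the same in every class $C^r$,
$1\le r\le\infty$, and the only theorem it quotes is the $C^1$ closing lemma.
The pasting lemma is replaced by an explicit flow that makes one sphere
invariant, and the Bonatti--D\'iaz--Pujals dichotomy is replaced by a direct
argument on periodic sequences of matrices.
\end{abstract}

\section{Introduction}

This article concerns volume-preserving diffeomorphisms of a compact smooth
Riemannian manifold $M$ without boundary, of dimension $d\ge2$, with a smooth
volume $\omega$. For $1\le r\le\infty$ we write $\Dif$ for the set of those of
class $C^r$, a non-integer $r$ standing for the H\"older class. Closeness of
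diffeomorphisms always refers to the $C^1$ topology.

\smallskip
{\it Robust transitivity and domination}

We call $f\in\Dif$ \emph{robustly transitive in} $\Dif$ if every element of
$\Dif$ close to $f$ has a dense orbit. A \emph{dominated splitting} for $f$ is a
continuous $Df$-invariant decomposition $TM=E\oplus F$ into nonzero bundles such
that, for some $N\ge1$ and all $y\in M$,
\begin{equation}\label{e.dom}
\|(Df^N|_{E(y)})^{-1}\|\cdot\|Df^N|_{F(y)}\|\le 1/2 .
\end{equation}

We prove: ``\emph{If $f$ is robustly transitive in $\Dif$, then $f$ has a
dominated splitting}''. For $r=1+\alpha$ this is the main theorem of Arbieto and
Matheus on diffeomorphisms~\cite{AM}. (Their results on flows are not treated
here.) The case $r=1$ was obtained later by Avila~\cite{Av}.

\smallskip
{\it Earlier proofs}

The proofs known to us combine the closing lemma with two further theorems. The
first is linear: without domination, the derivative along a suitable periodic
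orbit can be perturbed until all its eigenvalues have modulus one. The second
allows one to make a conservative map locally linear. In~\cite{AM} these are the
dichotomy of Bonatti, D\'iaz and Pujals~\cite{BDP} and a pasting lemma based on
the Dacorogna--Moser theorem~\cite{DM}. The most direct later route that we know,
noted in~\cite{BCF}, takes the linear theorem from Bonatti, Gourmelon and
Vivier~\cite{BGV} or Bochi and Bonatti~\cite{BB}, and derives the linearization
from Avila's regularization theorem~\cite{Av}. In the H\"older classes one can
use instead Teixeira's linearization~\cite{Te}, which rests on Schauder
estimates.

We use none of these results. We never linearize or smooth the map, we solve no
Jacobian equation, and we prove all the linear algebra that we need.

\smallskip

Section~\ref{s.local} contains the local perturbations of diffeomorphisms and
section~\ref{s.coc} the perturbations of periodic cocycles. In
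section~\ref{s.main} we state the theorem and two corollaries, and prove them.

\subsection{Outline of the proof}

Suppose that $f$ is transitive and has no dominated splitting. Closing a dense
orbit gives long periodic orbits of nearby maps, with no uniform domination. We
make the eigenvalues of these orbits real. Then we repeatedly replace two
Lyapunov exponents by their mean, using a small angle between invariant
subspaces. Each step lowers the sum of the squares of the exponents by a definite
amount, so the process stops with all exponents small. One more perturbation
makes the derivative at the period an isometry of some inner product.

This scheme comes from Ma\~n\'e~\cite{Ma} and from~\cite{BGV,BB}. What differs is
the way the small angle is found. It comes from a single resolvent estimate, in
the spirit of Mather~\cite{Mat}, and a telescoping product locates it in an
invariant two-dimensional subquotient.

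The other new point is that one periodic sphere is enough to destroy
transitivity. The return map sends a small round sphere to a radial graph
enclosing the same volume, and an explicit divergence-free vector field carries
the sphere to the graph. This field is as regular as the graph, so no derivative
is lost and none has to be recovered by elliptic theory. That cutting off a
divergence-free field costs no regularity was stressed by Teixeira~\cite{Te} in
his work on flows.

\section{The Local Perturbation Lemmas}
\label{s.local}

Let $D_\rho\subset\R^d$ be the closed ball of radius $\rho$ centered at $0$, and
let $\Sph=\partial D_1$. On $\R^d\setminus\{0\}$ we use the coordinates
$\theta=x/|x|\in\Sph$ and $s=|x|^d$, in which Lebesgue measure is a constant
multiple of $d\theta\,ds$. If $w$ is a vector field on $\Sph$, $u=\dv w$, and
$\psi$ is a smooth function, then the vector field
\begin{equation}\label{e.field}
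Y=\psi(s)\,u(\theta)\,\partial_s-\psi'(s)\,w(\theta)
\end{equation}
has divergence $\psi'u-\psi'\dv w=0$. It is $C^r$ when $u$ and $w$ are. Both of
our perturbations are time-one maps $h$ of such fields. By Gronwall's inequality,
$\sup\|Dh-I\|\le\exp(\sup\|DY\|)-1$.

\subsection{Changing the Derivative}

The first lemma is the conservative form of Franks' lemma
(see~\cite{F} and~\cite[Section 7]{BDP}).

\begin{lemma}\label{l.franks}
There is $C=C(d)$ such that, for every $R\in SL(d,\R)$ with $\|R-I\|\le1/2$, some
smooth volume-preserving diffeomorphism $h$ of $\R^d$, supported in $D_1$,
satisfies $h=R$ near $0$ and $\sup\|Dh-I\|\le C\|R-I\|$.
\end{lemma}

\begin{proof}
Let $X=\log R$, so that $\tr X=0$ and $\|X\|\le2\|R-I\|$. The field $x\mapsto Xx$
is invariant under dilations, hence has the form
$s\,u(\theta)\partial_s-w(\theta)$. It is divergence-free, so $u=\dv w$, and it
equals~\eqref{e.field} with $\psi(s)=s$. Replace $\psi$ by a fixed smooth function
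equal to $s$ for $s\le1/2$ and to $0$ for $s\ge1$. The new field $Y$ is smooth on
$\R^d$, equals $Xx$ near $0$, and depends linearly on $X$. Thus $\sup\|DY\|$ is at
most a constant times $\|X\|$. Let $h$ be its time-one map.
\end{proof}

\subsection{The Invariant Sphere Lemma}

\begin{lemma}[Invariant Sphere Lemma]\label{l.sphere}
Let $G$ be a volume-preserving $C^r$ diffeomorphism between neighborhoods of $0$
in $\R^d$, with $G(0)=0$ and $DG(0)$ orthogonal. For every small $\rho>0$ there is
a volume-preserving $C^r$ diffeomorphism $h_\rho$ of $\R^d$, supported in
$D_{2\rho}$, such that $h_\rho(D_\rho)=G(D_\rho)$. Moreover
$\sup\|Dh_\rho-I\|\to0$ as $\rho\to0$.
\end{lemma}

\begin{proof}
Replacing $G$ by $G\circ DG(0)^{-1}$ does not change $G(D_\rho)$, so we assume
$DG(0)=I$. Then $G_\rho(x)=G(\rho x)/\rho$ tends to the identity in $C^1(D_1)$.
For small $\rho$ the map $G_\rho/|G_\rho|$ is therefore a $C^r$ diffeomorphism of
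$\Sph$, close to the identity. Hence $G_\rho(\Sph)$ is a graph
$\{s=1+u(\theta)\}$, where $u$ is $C^r$ and $\|u\|_{C^1}\to0$ as $\rho\to0$. This
graph bounds $G_\rho(D_1)$, which has the same volume as $D_1$. So $\int_\Sph u=0$.

We write $u$ as a divergence by averaging over rotations. For each $Q\in SO(d)$
choose, measurably, a skew-symmetric matrix $A_Q$ with $e^{A_Q}=Q$ and
$\|A_Q\|\le\pi$. With $dQ$ the Haar probability measure, put
\[
w(\theta)=-\int_{SO(d)}\int_0^1u(e^{tA_Q}\theta)\,A_Q\theta\;dt\,dQ .
\]
This is a $C^r$ vector field on $\Sph$, with $\|w\|_{C^1}\le C(d)\|u\|_{C^1}$. The
field $A_Q\theta$ is divergence-free on $\Sph$, so the divergence of the integrand
is $\frac{d}{dt}u(e^{tA_Q}\theta)$. Since $u$ has mean zero,
\[
\dv w(\theta)=\int_{SO(d)}\big(u(\theta)-u(Q\theta)\big)\,dQ=u(\theta).
\]

Fix a smooth $\psi$ supported in $[1/2,2]$ and equal to $1$ on $[3/4,5/4]$. Define
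$Y$ by~\eqref{e.field}. It is a divergence-free $C^r$ field supported in $D_2$,
and $\|Y\|_{C^1}\to0$ as $\rho\to0$. Where $|s-1|\le1/4$ it equals
$u(\theta)\partial_s$. So, once $|u|\le1/4$, its time-one map $h$ sends
$(\theta,1)$ to $(\theta,1+u(\theta))$. Thus $h(\Sph)=G_\rho(\Sph)$, and hence
$h(D_1)=G_\rho(D_1)$. Take $h_\rho(x)=\rho\,h(x/\rho)$.
\end{proof}

We now transfer the two lemmas to $M$. Volume-preserving charts exist: if
$\omega=a(x)\,dx$ in some chart, replace the coordinate $x_1$ by
$\int_0^{x_1}a\,dx_1$.

\begin{proposition}\label{p.ball}
There is $C=C(M)$ such that the following holds for all small $\eps>0$. Let
$x_0,\dots,x_{p-1}$ be a periodic orbit of $g\in\Dif$, of minimal period $p$. Let
$R_t\in SL(T_{x_t}M)$ satisfy $\|R_t-I\|\le\eps$, and suppose that
\[
P=Dg(x_{p-1})R_{p-1}\cdots Dg(x_0)R_0
\]
preserves some inner product on $T_{x_0}M$. Then there is $\varphi\in\Dif$,
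$C\eps$-close to the identity, such that $g\circ\varphi$ is not transitive.
\end{proposition}

\begin{proof}
Fix, independently of $g$, a finite atlas of volume-preserving charts whose
derivatives and inverse derivatives are bounded. Conjugation by a homothety does
not change $\sup\|Dh-I\|$. So we can apply Lemma~\ref{l.franks} in these charts,
on disjoint small balls centered at the points $x_t$. We get a smooth conservative
$\varphi_1$ with $\varphi_1(x_t)=x_t$ and $D\varphi_1(x_t)=R_t$, whose distance to
the identity is at most $\eps$ times a constant depending only on the atlas. The
map $g_1=g\circ\varphi_1$ has the same periodic orbit, and $Dg_1^p(x_0)=P$.

Take a volume-preserving chart centered at $x_0$. After a linear change of
coordinates of determinant one, $P$ is orthogonal. Apply Lemma~\ref{l.sphere} to
$G=g_1^{-p}$ in this chart, extend $h_\rho$ by the identity, and put
$\varphi=\varphi_1\circ h_\rho$. As $\rho\to0$ we have $\varphi\to\varphi_1$. For
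small $\rho$ the sets $g_1^t(D_{2\rho})$, $0<t<p$, are disjoint from $D_{2\rho}$,
and so
\[
(g\circ\varphi)^p(D_\rho)=g_1^p(h_\rho(D_\rho))=D_\rho .
\]
The orbit of $D_\rho$ under $g\circ\varphi$ is then a closed invariant set with
nonempty interior. For small $\rho$ it is not all of $M$. Hence no orbit of
$g\circ\varphi$ is dense.
\end{proof}

\section{Periodic Cocycles}
\label{s.coc}

\begin{definition}
A \emph{cocycle} $B$ of period $p$ is a family of linear isomorphisms
$B_t:V_t\to V_{t+1}$, $t\in\Z/p\Z$, between Euclidean spaces of dimension $d$. An
\emph{$\eps$-perturbation} of $B$ is a cocycle $(B_tR_t)$ with $R_t\in SL(V_t)$
and $\|R_t-I\|\le\eps$ for all $t$.
\end{definition}

Write $B_t^N=B_{t+N-1}\cdots B_t$. The \emph{return maps} $P_t=B_t^p$ are all
conjugate. We call $B$ \emph{real} if their eigenvalues are real. The
\emph{exponents} $\lambda_1\ge\dots\ge\lambda_d$ are the numbers
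$\frac1p\log|\mu|$, where $\mu$ runs over the eigenvalues with multiplicity. We
put
\[
\Phi(B)=\lambda_1^2+\dots+\lambda_d^2 .
\]
We call $B$ \emph{$N$-dominated} if there is an invariant splitting
$V_t=E_t\oplus F_t$ into nonzero subspaces with
$\|(B^N_t|_{E_t})^{-1}\|\,\|B^N_t|_{F_t}\|\le1/2$ for all $t$.

A $P_0$-invariant flag in $V_0$ is carried by $B$ to a flag in each $V_t$. In
orthonormal bases adapted to these flags all the $B_t$ are block upper triangular.
The eigenvalues of $B$ are those of the cocycles formed by the diagonal blocks,
and block diagonal maps $R_t$ perturb each of these cocycles separately.

\subsection{Real Eigenvalues}

The next lemma is known (see~\cite[Lemma 6.6]{BC} and~\cite[Proposition 4.3]{BB}).
We prove it by the usual rotation number computation.

\begin{lemma}\label{l.real}
Every cocycle of period $p$ has a real $(\pi/p)$-perturbation.
\end{lemma}

\begin{proof}
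There is an invariant flag whose diagonal blocks have dimension one, or dimension
two and non-real eigenvalues. So it is enough to treat $d=2$ with non-real
eigenvalues. Then $\det P_0>0$, and we can choose orthonormal bases in which every
$\det B_t$ is positive. After multiplying by scalars, $\det B_t=1$.

Let $J$ be the rotation by $\pi/2$. Let $P_t(\sigma)$ be the return maps of the
cocycle $(B_te^{\sigma J})$ and $\tau(\sigma)$ their common trace, so that
$\tau'=\sum_t\tr(P_tJ)$. Suppose that $|\tau|<2$ on $[0,\pi/p]$. If
$P_t=\left(\begin{smallmatrix}a&b\\c&a'\end{smallmatrix}\right)$, then
$\tr(P_tJ)=b-c$ and
\[
(b-c)^2\ge-4bc=4-4aa'\ge4-\tau^2 .
\]
The quadratic form $v\mapsto\det(v,P_tv)$ is definite, and takes the values $c$
and $-b$ on the basis vectors. Its sign does not depend on $t$, because the $P_t$
are conjugate by orientation-preserving maps. So the $p$ terms of $\tau'$ have the
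same sign, and $|\tau'|\ge p\sqrt{4-\tau^2}$. The function $\arccos(\tau/2)$ thus
moves with speed at least $p$ for a time $\pi/p$ while staying in $(0,\pi)$, which
is impossible. Hence $|\tau(\sigma)|\ge2$ for some $\sigma\in[0,\pi/p]$, and the
corresponding cocycle is real.
\end{proof}

\subsection{Averaging Two Exponents}

In this subsection $B$ is a real cocycle with a gap
$\gamma=\lambda_k-\lambda_{k+1}>0$, and $0<\eps\le1$. Let $E_t$ and $F_t$ be the
sums of the generalized eigenspaces of $P_t$ corresponding to the first $k$ and
the last $l=d-k$ exponents. We write $\angle(E_t,F_t)$ for the least angle between
nonzero vectors of these spaces, and set $\delta=(\eps/2)^{d^2}$.

\begin{lemma}\label{l.angle}
If $\sin\angle(E_t,F_t)\le\delta$ for some $t$, then $B$ has a real
$\eps$-perturbation $B'$ with $\Phi(B')\le\Phi(B)-\gamma^2/2$.
\end{lemma}

\begin{proof}
We perturb only at time $t$, and drop this index. Choose orthonormal bases
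$e_1,\dots,e_k$ of $E$ and $e'_1,\dots,e'_l$ of $F$ in which $P|_E$ and $P|_F$ are
upper triangular. The vectors $e_1,\dots,e_i,e'_1,\dots,e'_j$ span a $P$-invariant
subspace $W_{ij}$. Let $m_{ij}$ be the volume of the parallelepiped that they
generate. Then $m_{i0}=m_{0j}=1$. Also $m_{kl}\le\sin\angle(E,F)$: the number
$m_{kl}$ is the same for every orthonormal basis of $F$, and we may compute it with
a basis whose first vector realizes the angle.

In the Euclidean plane $W_{ij}/W_{i-1,j-1}$ the classes of $e_i$ and $e'_j$ are
eigenvectors of $P$. Their lengths, and the area that they span, are $m_{i,j-1}$,
$m_{i-1,j}$ and $m_{ij}$, each divided by $m_{i-1,j-1}$. So the angle $\beta_{ij}$
between the two eigenlines satisfies
\[
\sin\beta_{ij}=\frac{m_{ij}\,m_{i-1,j-1}}{m_{i,j-1}\,m_{i-1,j}},
\qquad\text{whence}\qquad
\prod_{i=1}^k\prod_{j=1}^l\sin\beta_{ij}=m_{kl}\le\delta .
\]
For some pair $(i,j)$ we therefore have $\sin\beta_{ij}\le\eps/2$, and so
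$\tan\beta_{ij}\le\eps$.

Identify the corresponding plane with the orthogonal complement $\Pi$ of
$W_{i-1,j-1}$ in $W_{ij}$. In an orthonormal basis beginning with the direction of
the class of $e_i$, the map induced by $P$ is
\[
\begin{pmatrix}\mu&b\\0&\nu\end{pmatrix},\qquad
|\mu|>|\nu|,\qquad \tan\beta_{ij}=\frac{|\mu-\nu|}{|b|}.
\]
Let $R$ be $\left(\begin{smallmatrix}1&0\\\sigma&1\end{smallmatrix}\right)$ on
$\Pi$ and the identity on $\Pi^\perp$. The map $PR$ preserves $W_{i-1,j-1}$ and
$W_{ij}$, and agrees with $P$ on $W_{i-1,j-1}$ and on $V/W_{ij}$. On the plane it
has determinant $\mu\nu$ and trace $\mu+\nu+b\sigma$.

Put $\mu'=\sgn(\mu)\sqrt{|\mu\nu|}$ and $\nu'=\sgn(\nu)\sqrt{|\mu\nu|}$, and choose
$\sigma$ so that this trace is $\mu'+\nu'$. Then
\[
|b\sigma|\le|\mu-\mu'|+|\nu-\nu'|=|\mu|-|\nu|\le|\mu-\nu| ,
\]
so $\|R-I\|=|\sigma|\le\eps$. The eigenvalues $\mu,\nu$ have become $\mu',\nu'$,
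and the others are unchanged. Thus two exponents that differ by at least $\gamma$
have been replaced by their mean. This lowers $\Phi$ by at least $\gamma^2/2$.
\end{proof}

\begin{proposition}\label{p.dich}
There is $N=N(d,\eps)$ such that, if $p\ge N$, then either $B$ is $N$-dominated,
or $B$ has a real $3\eps$-perturbation $B'$ with
$\Phi(B')\le\Phi(B)-\gamma^2/2$.
\end{proposition}

\begin{proof}
Put $\Gamma=1/(\eps\delta^2)$ and fix an integer $N\ge32\Gamma^2$. By
Lemma~\ref{l.angle} we may assume that $\sin\angle(E_t,F_t)>\delta$ for all $t$.
Then the projections $\pi_t$ onto $F_t$ along $E_t$ have norm at most $1/\delta$.

Consider the space of families $S=(S_t)_{t\in\Z/p\Z}$ of linear maps
$S_t:F_t\to E_t$, with the norm $\max_t\|S_t\|$, and the operator
\[
(\cL S)_t=(B_t|_{E_t})^{-1}\,S_{t+1}\,B_t|_{F_t}.
\]
Since $(\cL^pS)_t=(P_t|_{E_t})^{-1}S_tP_t|_{F_t}$ and $\gamma>0$, the spectral
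radius of $\cL$ is less than one. There are two cases.

\smallskip
\emph{Case 1: $\|(I-\cL)^{-1}\|>\Gamma$.} There is $S$ with $\|S\|=1/\delta$ such
that $T=S-\cL S$ has norm at most $\eps\delta$. The cocycle
$\widetilde B_t=B_t(I-T_t\pi_t)$ is an $\eps$-perturbation of $B$. It agrees with
$B$ on $E_t$ and on $V_t/E_t$, so it has the same eigenvalues. For $v\in F_t$,
\[
\widetilde B_t(v+S_tv)=B_t\big(v+(\cL S)_tv\big)=B_tv+S_{t+1}B_tv .
\]
So the splitting associated with the gap of $\widetilde B$ consists of $E_t$ and
the graph of $S_t$. Choose $t$ and a unit vector $v\in F_t$ with
$|S_tv|=1/\delta$. The vector $S_tv\in E_t$ is within distance $1$ of the graph,
so the sine of the angle between the two spaces is at most $\delta$. Applying
Lemma~\ref{l.angle} to $\widetilde B$ gives $B'$.

\smallskip
\emph{Case 2: $\|(I-\cL)^{-1}\|\le\Gamma$.} Complexify the spaces $E_t$ and $F_t$.
Separating real and imaginary parts, we still have $\|(I-\cL)^{-1}\|\le2\Gamma$.
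If $\zeta^p=1$, the isometry $(S_t)\mapsto(\zeta^tS_t)$ conjugates $\cL$ to
$\zeta\cL$. Hence $\|(\zeta-\cL)^{-1}\|\le2\Gamma$ for every $p$-th root of unity
$\zeta$. Each $z$ with $|z|=1$ is within $\pi/p\le1/(4\Gamma)$ of such a root, so
the Neumann series gives $\|(z-\cL)^{-1}\|\le4\Gamma$. On the unit circle we have
the absolutely convergent expansion
\[
(z-\cL)^{-2}=\sum_{m\ge0}(m+1)\,z^{-m-2}\cL^m .
\]
A Fourier coefficient is bounded by the supremum of the function. Therefore
$(N+1)\|\cL^N\|\le16\Gamma^2$, and $\|\cL^N\|\le1/2$. Testing $\cL^N$ on maps of
rank one shows that
\[
\|(B_t^N|_{E_t})^{-1}\|\,\|B^N_t|_{F_t}\|\le\|\cL^N\|\le1/2
\]
for all $t$. So $B$ is $N$-dominated.
\end{proof}

\subsection{From Small Exponents to an Isometry}

\begin{lemma}\label{l.iso}
Let $0<\eps\le1$, and let $B$ be a real cocycle whose exponents lie in
$[-\eps,\eps]$ and have sum zero. Then $B$ has a $3\eps$-perturbation whose return
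map $P_0$ preserves an inner product.
\end{lemma}

\begin{proof}
Make all the $B_t$ upper triangular in orthonormal bases, and let $\ell_j$ be the
exponent of the $j$-th diagonal entry. Multiply every $B_t$ on the right by
$\operatorname{diag}(e^{-\ell_1},\dots,e^{-\ell_d})$. This is a
$2\eps$-perturbation, and its return map $P$ at time $0$ has only the eigenvalues
$\pm1$.

Each Jordan block of $P$ is similar to the companion matrix of some $(z\mp1)^m$.
Replace this polynomial by $\prod_{j=1}^m(z\mp e^{i\eta(m+1-2j)})$, with $\eta>0$
small. The new polynomial is real, has the same constant term, and has simple
roots on the unit circle. We obtain a map $P'$, arbitrarily close to $P$, with the
same determinant. It is diagonalizable over $\mathbb C$ with eigenvalues of modulus
one, so it preserves an inner product. Finally, perturb at time $0$ by $P^{-1}P'$.
\end{proof}

\section{Robust Transitivity Implies Domination}
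\label{s.main}

Without the conservative restriction, robust transitivity was shown to imply
domination in three stages:
\begin{itemize}
\item on surfaces, by Ma\~n\'e~\cite{Ma};
\item in dimension three, by D\'iaz, Pujals and Ures~\cite{DPU};
\item in every dimension, by Bonatti, D\'iaz and Pujals~\cite{BDP}.
\end{itemize}
Here is the conservative statement, due to~\cite{AM} for $r=1+\alpha$ and
to~\cite{Av} for $r=1$.

\begin{maintheorem}\label{t.main}
Let $\dim M\ge2$ and $1\le r\le\infty$. If $f$ is $C^1$-robustly transitive in
$\Dif$, then $f$ has a dominated splitting over the whole of $M$.
\end{maintheorem}

We also recover the two companion statements of~\cite{AM}.

\begin{corollary}\label{c.erg}
If every element of $\Dif$ that is $C^1$-close to $f\in\Dif$ is ergodic, then $f$
has a dominated splitting.
\end{corollary}

\begin{corollary}\label{c.surf}
If $\dim M=2$ and $f$ is $C^1$-robustly transitive in $\Dif$, then $f$ is Anosov.
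\end{corollary}

\subsection{Proofs of Theorem~\ref{t.main} and its Corollaries}

The one result that we quote is the conservative closing lemma of Pugh and
Robinson~\cite{PR} (see also~\cite{Ar}), in the form used in~\cite{AM}.

\begin{theorem}[Closing Lemma]\label{t.closing}
Let $f\in\Dif$ and $x\in M$. There are $g_n\in\Dif$ converging to $f$ in the $C^1$
topology, and periodic points $x_n$ of $g_n$ converging to $x$.
\end{theorem}

\begin{remark}
No hypothesis on $x$ is needed, since every point is nonwandering by Poincar\'e
recurrence. The class $C^r$ is kept because the closing perturbation composes $f$
with a smooth conservative diffeomorphism.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Assume that $f$ has a dense orbit and no dominated splitting. We show that $f$ is a
$C^1$ limit of non-transitive elements of $\Dif$.

Apply Theorem~\ref{t.closing} to a point $x$ with dense orbit. The minimal periods
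$p_n$ of the points $x_n$ tend to infinity, since otherwise $x$ would be periodic
for $f$. Let $A^{(n)}$ be the cocycle $Dg_n$ along the orbit of $x_n$, with $x_n$
at time $0$.

Call a sequence of cocycles $B^{(n)}$, indexed by an infinite set of integers $n$,
\emph{admissible} if $B^{(n)}$ is an $\eps_n$-perturbation of $A^{(n)}$ with
$\eps_n\to0$. Admissibility survives passing to a subsequence, and also further
perturbations of sizes tending to zero. The exponents of each $B^{(n)}$ have sum
zero, because $g_n$ preserves volume. The proof of the following lemma is given
afterwards.

\begin{lemma}\label{l.limit}
For each $N$, only finitely many terms of an admissible sequence are
$N$-dominated.
\end{lemma}

Fix a small $\eps>0$. We claim that there is an admissible sequence of real
cocycles with all exponents in $[-\eps,\eps]$. By Lemma~\ref{l.real} there is an
admissible sequence of real cocycles. The maps $B^{(n)}_t$ and their inverses are
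uniformly bounded, so $\sup_n\Phi(B^{(n)})$ is finite. If infinitely many terms
have all their exponents in $[-\eps,\eps]$, the claim holds.

Otherwise all but finitely many terms have $\lambda_1-\lambda_d>\eps$, and hence a
gap $\lambda_k-\lambda_{k+1}\ge\eps/d$ for some $k$. Let $\eta>0$. By
Proposition~\ref{p.dich} and Lemma~\ref{l.limit}, all but finitely many terms have
a real $\eta$-perturbation that lowers $\Phi$ by at least $\eps^2/(2d^2)$. Letting
$\eta$ tend to zero slowly with $n$, we get a new admissible sequence of real
cocycles, for which $\sup_n\Phi$ is smaller by at least $\eps^2/(2d^2)$. Since
$\Phi\ge0$, this step can be repeated only finitely many times. The claim follows.

In the sequence given by the claim, take $n$ so large that $g_n$ is $\eps$-close to
$f$ and $B^{(n)}$ is an $\eps$-perturbation of $A^{(n)}$. Lemma~\ref{l.iso} gives a
$7\eps$-perturbation of $A^{(n)}$ whose return map preserves an inner product. By
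Proposition~\ref{p.ball} there is $\varphi\in\Dif$, $7C\eps$-close to the identity,
such that $g_n\circ\varphi$ is not transitive. These maps belong to $\Dif$ and
converge to $f$ as $\eps\to0$.
\end{proof}

It remains to prove the lemma. This is the standard fact that domination passes to
limits (compare~\cite[Appendix B]{BDV}).

\begin{proof}[Proof of Lemma~\ref{l.limit}]
Suppose that infinitely many $B^{(n)}$ are $N$-dominated, with splittings
$E^{(n)}_t\oplus F^{(n)}_t$. Along a subsequence, $E_0^{(n)}$ and $F_0^{(n)}$ have
constant dimensions $k$ and $d-k$, and converge to subspaces of $T_xM$.

Let $\cK$ be the set of triples $(y,E,F)$, where $E,F\subset T_yM$ have dimensions
$k$ and $d-k$, such that $(Df^tE,Df^tF)$ satisfies~\eqref{e.dom} for every
$t\in\Z$. This set is compact and invariant under $Df$. For each fixed $t$, the map
$B^{(n)}_t$ converges to $Df(f^t(x))$. So $\cK$ contains a triple over $x$. As the
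orbit of $x$ is dense, $\cK$ projects onto $M$.

Let $(y,E,F)\in\cK$. Inequality~\eqref{e.dom} forces $E\cap F=\{0\}$, so
$T_yM=E\oplus F$. It also implies that
\[
|Df^{mN}v|\,/\,|Df^{mN}v'|\to0\quad\text{as }m\to+\infty,
\quad\text{whenever } v\in F \text{ and } v'\notin F .
\]
Suppose that $(y,E',F')\in\cK$ with $F'\neq F$. Choose $v\in F\setminus F'$ and
$v'\in F'\setminus F$. Then the ratio above and its inverse both tend to zero,
which is absurd. So $F'=F$, and the same argument for $f^{-1}$ gives $E'=E$.

The projection $\cK\to M$ is thus a continuous bijection of compact spaces. Its
inverse is a continuous invariant splitting that satisfies~\eqref{e.dom}, contrary
to our assumption on $f$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{c.erg} and~\ref{c.surf}]
A diffeomorphism that is ergodic for $\omega$ has a dense orbit, so
Corollary~\ref{c.erg} follows from Theorem~\ref{t.main}. On a surface, the line
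bundles $E$ and $F$ given by the theorem make an angle bounded away from zero.
Since $f$ preserves area, the product $\|Df^m|_{E(y)}\|\,\|Df^m|_{F(y)}\|$ stays
between two positive constants. By~\eqref{e.dom}, the ratio
$\|Df^m|_{F(y)}\|/\|Df^m|_{E(y)}\|$ decays exponentially, uniformly in $y$. Hence
$F$ is uniformly contracted and $E$ is uniformly expanded.
\end{proof}

\begin{thebibliography}{BDP}

\bibitem[AM]{AM}
A.~Arbieto and C.~Matheus,
\newblock A pasting lemma and some applications for conservative systems,
\newblock \emph{Ergodic Theory Dynam. Systems}, 27, 1399--1417, 2007;
arXiv:math/0601433.

\bibitem[Ar]{Ar}
M.-C.~Arnaud,
\newblock Le ``closing lemma'' en topologie $C^1$,
\newblock \emph{M\'em. Soc. Math. Fr.}, 74, 1998.

\bibitem[Av]{Av}
A.~Avila,
\newblock On the regularization of conservative maps,
\newblock \emph{Acta Math.}, 205, 5--18, 2010.

\bibitem[BB]{BB}
J.~Bochi and C.~Bonatti,
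\newblock Perturbation of the Lyapunov spectra of periodic orbits,
\newblock \emph{Proc. London Math. Soc.}, 105, 1--48, 2012.

\bibitem[BC]{BC}
C.~Bonatti and S.~Crovisier,
\newblock R\'ecurrence et g\'en\'ericit\'e,
\newblock \emph{Invent. Math.}, 158, 33--104, 2004.

\bibitem[BDP]{BDP}
C.~Bonatti, L.~D\'iaz and E.~Pujals,
\newblock A $C^1$-generic dichotomy for diffeomorphisms: weak forms of
hyperbolicity or infinitely many sinks or sources,
\newblock \emph{Ann. of Math.}, 158, 355--418, 2003.

\bibitem[BDV]{BDV}
C.~Bonatti, L.~D\'iaz and M.~Viana,
\newblock Dynamics Beyond Uniform Hyperbolicity,
\newblock Springer, 2005.

\bibitem[BGV]{BGV}
C.~Bonatti, N.~Gourmelon and T.~Vivier,
\newblock Perturbations of the derivative along periodic orbits,
\newblock \emph{Ergodic Theory Dynam. Systems}, 26, 1307--1337, 2006.

\bibitem[BCF]{BCF}
J.~Buzzi, S.~Crovisier and T.~Fisher,
\newblock Local perturbations of conservative $C^1$ diffeomorphisms,
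\newblock \emph{Nonlinearity}, 30, 3613--3636, 2017.

\bibitem[DM]{DM}
B.~Dacorogna and J.~Moser,
\newblock On a partial differential equation involving the Jacobian determinant,
\newblock \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 7, 1--26, 1990.

\bibitem[DPU]{DPU}
L.~D\'iaz, E.~Pujals and R.~Ures,
\newblock Partial hyperbolicity and robust transitivity,
\newblock \emph{Acta Math.}, 183, 1--43, 1999.

\bibitem[F]{F}
J.~Franks,
\newblock Necessary conditions for stability of diffeomorphisms,
\newblock \emph{Trans. Amer. Math. Soc.}, 158, 301--308, 1971.

\bibitem[Ma]{Ma}
R.~Ma\~n\'e,
\newblock An ergodic closing lemma,
\newblock \emph{Ann. of Math.}, 116, 503--540, 1982.

\bibitem[Mat]{Mat}
J.~Mather,
\newblock Characterization of Anosov diffeomorphisms,
\newblock \emph{Indag. Math.}, 30, 479--483, 1968.

\bibitem[PR]{PR}
C.~Pugh and C.~Robinson,
\newblock The $C^1$ closing lemma, including Hamiltonians,
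\newblock \emph{Ergodic Theory Dynam. Systems}, 3, 261--313, 1983.

\bibitem[Te]{Te}
P.~Teixeira,
\newblock On the conservative pasting lemma,
\newblock \emph{Ergodic Theory Dynam. Systems}, 40, 1402--1440, 2020.

\end{thebibliography}

\end{document}
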